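# Kähler rigidity over the reals and in tube type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burger–Iozzi–Wienhard (for representations) and Sarti–Savini (for measurable cocycles) proved that the bounded Kähler classes of inequivalent Zariski dense cocycles satisfy no linear relation with integer coefficients, provided that no target is of tube type. We prove independence over the reals. We also extend the theorem to tube type: to cocycles acting minimally on the Shilov boundary in rank at least two, and to cocycles with dense range in every rank. Both extensions are new already for representations.

## 1. Introduction

Throughout, Γ is a countable group acting ergodically on a standard probability space $(X,\mu)$ and preserving $\mu$. When $X$ is a point, cocycles are representations.

A *Hermitian group* is a group $G=\operatorname{Aut}(\mathcal D)^\circ$, where $\mathcal D$ is an irreducible bounded symmetric domain. It is connected, simple and centre-free. Let $S_G$ be the Shilov boundary. Let $\kappa_G\in H^2_{cb}(G;\mathbb R)$ be the bounded Kähler class of the metric with minimal holomorphic sectional curvature $-1$. A measurable cocycle $\sigma:\Gamma\times X\to G$ has a *parametrized Kähler class*
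$$\kappa(\sigma)=\sigma^*\kappa_G\in H^2_b(\Gamma;L^\infty(X;\mathbb R)),$$
which depends only on the cohomology class of $\sigma$.

A cocycle is *Zariski dense* if it is not cohomologous to a cocycle with values in a proper algebraic subgroup. Cocycles $\sigma,\tau$ into $G,H$ are *equivalent* if $\iota\circ\sigma$ is cohomologous to $\tau$ for some isomorphism $\iota:G\to H$. In that case $\kappa(\tau)=\pm\kappa(\sigma)$, according as $\iota$ induces a holomorphic or an antiholomorphic map of domains.

### Previous results

Burger and Iozzi [BI] proved that the Kähler class determines Zariski dense representations into $\mathrm{PU}(p,q)$, $p\ne q$. Burger, Iozzi and Wienhard [BIW1, Theorems 3 and 4] extended this to all groups not of tube type. They showed that the classes of inequivalent Zariski dense representations into such groups are linearly independent over $\mathbb Z$.

Sarti and Savini [SS2, Theorems 1 and 2] proved the analogue for cocycles of finitely generated groups. Their coefficients lie in $L^\infty(X;\mathbb Z)$, and again no target is of tube type; see also the survey [Sa2]. To my knowledge these are the strongest known results. For $\mathrm{PSL}_2(\mathbb R)$, the equality of two classes is addressed by the theory of the bounded Euler class [G, Sa1].

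The proofs in [BIW1, SS2] exponentiate a linear relation to obtain an algebraic identity between Hermitian triple products. This requires integer coefficients, and the identity is vacuous in tube type.

### New results

An *invariant family* for $\sigma$ is a measurable family $(K_x)_{x\in X}$ of nonempty compact subsets of $S_G$ such that $K_{\gamma x}=\sigma(\gamma,x)K_x$ almost everywhere. We call $\sigma$ *Shilov-minimal* if its only invariant family is $K_x=S_G$. As usual, $\sigma$ has *dense range* if the action $\gamma(x,g)=(\gamma x,\sigma(\gamma,x)g)$ on $X\times G$ is ergodic. For a representation, these conditions say respectively that the action on $S_G$ is minimal and that the image is dense.

**Definition.** A Zariski dense cocycle $\sigma$ into a Hermitian group $G$ is *admissible* if one of the following holds:

- **(a)** $G$ is not of tube type;
- **(b)** $G$ is of tube type and of rank at least two, and $\sigma$ is Shilov-minimal;
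- **(c)** $G=\mathrm{PSL}_2(\mathbb R)$ and $\sigma$ has dense range.

Dense range implies Zariski density and, by Lemma 3.3, Shilov-minimality. So a cocycle with dense range is admissible for every $G$.

**Theorem A.** *Let $\sigma_i:\Gamma\times X\to G_i$, $1\le i\le n$, be pairwise inequivalent Zariski dense cocycles into arbitrary Hermitian groups. If*
$$\sum_{i=1}^n a_i\,\kappa(\sigma_i)=0,\qquad a_i\in\mathbb R,$$
*then $a_i=0$ for every $i$ such that $\sigma_i$ is admissible. The same holds, almost everywhere, for measurable coefficients $a_i:X\to\mathbb R$.*

As in the proof in [SS2], a relation with nonconstant coefficients means an identity between the canonical boundary representatives; see (3) below. Thus Theorem A contains [SS2, Theorem 2]. It says that the admissible classes are independent over $\mathbb R$ even modulo the span of the classes of all the other Zariski dense cocycles.

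In particular, the number of equivalence classes of admissible cocycles, for all targets together, is at most $\dim H^2_b(\Gamma;L^\infty(X;\mathbb R))$. Independence over $\mathbb Z$ does not by itself give such a bound.

The class also distinguishes an admissible cocycle from cocycles that are not Zariski dense.

**Corollary B.** *Let $\sigma$ be an admissible cocycle into $G=\operatorname{Aut}(\mathcal D)^\circ$, and let $\tau$ be a cocycle into a Hermitian group $H$. Assume that $\tau$ is Zariski dense or that $\dim H\le\dim G$. If $\kappa(\tau)=\lambda\kappa(\sigma)$ with $\lambda\neq0$, then $\tau$ is equivalent to $\sigma$ and $\lambda=\pm1$.*

*In particular, an arbitrary cocycle $\tau$ into $G$ satisfies $\kappa(\tau)=\kappa(\sigma)$ if and only if it is cohomologous to $h\sigma h^{-1}$ for some $h\in\operatorname{Aut}(\mathcal D)$.*

**Corollary C.** *Let $\rho_i:\Delta\to G_i$ be finitely many pairwise inequivalent Zariski dense representations of an arbitrary group into Hermitian groups. Suppose that $\sum a_i\rho_i^*\kappa_{G_i}=0$ in $H^2_b(\Delta;\mathbb R)$, with all $a_i$ real and nonzero. Then every $G_i$ is of tube type and every $\rho_i(\Delta)$ is discrete. If $G_i$ has rank at least two, then $\rho_i(\Delta)$ preserves a nonempty closed nowhere dense subset of $S_{G_i}$.*

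**The hypotheses in (b) and (c) cannot be dropped.** For every $G$ of tube type, a closed surface group has Zariski dense maximal representations into $G$. The classes of all maximal representations of that surface group are proportional [BIW2, §§1.2–1.3]. So (b) fails for every such $G$ if minimality is omitted. Fuchsian representations of a closed surface group act minimally on the circle, so minimality cannot replace dense range in (c).

### Method

The use of boundary maps and of Goursat's lemma follows [BI, BIW1, SS2]. It turns a relation into an identity on a compact subset of $\prod S_{G_i}$ (§3).

For factors not of tube type we differentiate this identity, which gives a rational identity for any real coefficients (§4). For a factor of tube type, each jump of its Maslov index must be cancelled in another factor. We show that this forces an algebraic dependence between the factors (§6). The tool is an algebraicity theorem for fields of subspaces that are only continuous on a comeagre set (§5).

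## 2. Background

### 2.1. The Shilov boundary

The Shilov boundary $S=S_G$ is a connected real flag manifold of $G$. Two points are *transverse* if they form a pair in the open $G$-orbit of $S\times S$. The class $\kappa_G$ is represented by a bounded, alternating, $G$-invariant Borel cocycle $\beta:S^3\to\mathbb R$. This cocycle is continuous on the open set of pairwise transverse triples [CØ; BIW1, §§3–4].

For a product of Hermitian groups we take the product $S$ of the Shilov boundaries, and transverse means transverse in every factor.

Let $\mathfrak n_\xi\subset\mathfrak g$ be the nilradical of the Lie algebra of the stabilizer of $\xi\in S$. Put $\ell(\xi)=\bigwedge^{\dim S}\mathfrak n_\xi$, and let $W\subset\bigwedge^{\dim S}\mathfrak g$ be the span of these lines. Then $\ell:S\to\mathbb P(W)$ is an equivariant algebraic embedding. The Killing form pairs $\mathfrak n_\xi$ and $\mathfrak n_\eta$ nondegenerately exactly when the two parabolic subalgebras are opposite. It therefore induces a bilinear form on $W$ such that
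$$\langle\ell(\xi),\ell(\eta)\rangle\ne0\iff \xi\text{ and }\eta\text{ are transverse}.\tag{1}$$

A subset of $S$ is *thin* if it is not Zariski dense. Finite unions of thin sets are thin. The points not transverse to a given point form a thin set.

### 2.2. Siegel coordinates

We recall the Siegel realization of an irreducible domain [Sat, Chapters III and V; L, §10; FK].

There is a simple Euclidean Jordan algebra $V$, of the same rank as $\mathcal D$, with unit $e$, positive cone $V_+$, trace $\operatorname{tr}$ and determinant $\det$. The determinant is an irreducible polynomial whose degree is the rank. There are also a complex vector space $Z$ and a Hermitian map $\Phi:Z\times Z\to V_{\mathbb C}$, with $\Phi(w,w)\in\overline{V_+}\setminus\{0\}$ for $w\neq0$, such that
$$\mathcal D\cong\{(z,w)\in V_{\mathbb C}\times Z:\operatorname{Im}z-\Phi(w,w)\in V_+\}.$$
The domain is of tube type exactly when $Z=0$.

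If $Z\ne0$, the vectors $\Phi(w,w)$ span $V$. Indeed, $\operatorname{tr}(t\,\Phi(w,w'))=(R(t)w\mid w')$ for a unital Jordan representation $R$ of $V$ by Hermitian operators on $Z$, and $R$ is injective because $V$ is simple.

For any $\omega\in S$, a Cayley transform identifies the Zariski open set of points transverse to $\omega$ with the real affine space $V\times Z$. Here $(t,w)$ stands for the boundary point $(t+i\Phi(w,w),w)$. We call this a *chart*. Any of its points can be taken as the origin.

For $\xi=(t,w)$ and $\eta=(t',w')$ put
$$M(\xi,\eta)=\Phi(w,w)+\Phi(w',w')-2\Phi(w,w')-i(t-t').$$
The points $\xi,\eta$ are transverse exactly when $\det M(\xi,\eta)\ne0$. Up to a constant, the boundary value of the Bergman kernel is a negative power of $\det M$. Hence the formula for $\beta$ in terms of that kernel [CØ; BIW1, §3] reads
$$\beta(\xi,\eta,\zeta)=c_G\big(\theta(\xi,\eta)+\theta(\eta,\zeta)+\theta(\zeta,\xi)\big)\tag{2}$$
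on pairwise transverse triples. Here $c_G\ne0$, and $\theta$ is the continuous antisymmetric branch of $\arg\det M$ obtained from the interior.

In tube type, $\theta(t,t')=-\frac\pi2\operatorname{sgn}(t-t')$, where $\operatorname{sgn}$ is the number of positive eigenvalues minus the number of negative ones. In that case $\beta$ is locally constant on pairwise transverse triples.

### 2.3. Boundary representatives

Let $(B,\nu)$ be the Poisson boundary of a symmetric generating probability measure on Γ. It is a Γ-boundary in the sense of [BF]. We use two known facts.

1. The space $H^2_b(\Gamma;L^\infty(X;\mathbb R))$ is canonically the space of Γ-invariant alternating cocycles in $L^\infty(B^3\times X)$ [BM; MS, Corollary 2.6].
2. A Zariski dense cocycle $\sigma$ into a Hermitian group admits a measurable map $\phi:B\times X\to S_G$ with $\phi(\gamma b,\gamma x)=\sigma(\gamma,x)\phi(b,x)$ [SS1, Theorem 1]. (For finite $X$, apply the statement for representations [BF] to a point stabilizer.) The class $\kappa(\sigma)$ corresponds to $\beta(\phi(b_0,x),\phi(b_1,x),\phi(b_2,x))$ [SS2, §2.4].

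The hypothesis of Theorem A, for constant or measurable coefficients, is therefore
$$\sum_i a_i(x)\,\beta_i\big(\phi_i(b_0,x),\phi_i(b_1,x),\phi_i(b_2,x)\big)=0\quad\text{a.e. on }B^3\times X.\tag{3}$$

## 3. Reduction to a compact set

**Lemma 3.1.** *Let $\sigma$ be a Zariski dense cocycle into a product $G$ of Hermitian groups. Let $(F_x)$ be a measurable $\sigma$-equivariant family of subspaces of a finite-dimensional algebraic representation of $G$. Then $F_x$ is almost everywhere equal to one $G$-invariant subspace.*

*Proof.* The $G$-orbits in the Grassmannian are locally closed. By ergodicity and the cocycle reduction lemma [Z, Lemma 5.2.11], almost all $F_x$ lie in one orbit, and $\sigma$ is cohomologous to a cocycle into the stabilizer of a point of that orbit. The stabilizer is algebraic, so it equals $G$. ∎

**Lemma 3.2.** *In the setting of Theorem A, the cocycle $\sigma=(\sigma_1,\dots,\sigma_n)$ into $G=\prod G_i$ is Zariski dense.*

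*Proof.* Suppose that, after a change by a coboundary, $\sigma$ takes values in a proper algebraic subgroup $L$. This group has finitely many components, and its Lie algebra $\mathfrak l$ is a proper subalgebra of $\mathfrak g$.

The projection of $\mathfrak l$ to each $\mathfrak g_i$ is onto. Otherwise $\sigma_i$ would take values in a finite group or in the normalizer of a nonzero proper subalgebra.

Suppose that $\mathfrak l$ projected onto every $\mathfrak g_i\oplus\mathfrak g_j$. Fix $i$, and take iterated brackets of elements of $\mathfrak l$, one for each $j\ne i$, with zero $j$-th component and arbitrary $i$-th component. This gives $\mathfrak g_i\subset\mathfrak l$ for every $i$, which is impossible.

By Goursat's lemma, the projection of $\mathfrak l$ to some $\mathfrak g_i\oplus\mathfrak g_j$ is therefore the graph of an isomorphism. This isomorphism integrates to $\iota:G_i\to G_j$. Since the groups are centre-free, the normalizer of that subalgebra is the graph of $\iota$. Hence $\sigma_j=\iota\circ\sigma_i$, a contradiction. ∎

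Spaces of compact sets carry the Hausdorff topology.

**Lemma 3.3.** *Suppose that $\sigma_1:\Gamma\times X\to G_1$ has dense range. Let $x\mapsto K_x$ be a measurable map into a compact metric space. For almost every $x$ and every $g\in G_1$, there are $\gamma_k\in\Gamma$ with $\sigma_1(\gamma_k,x)\to g$ and $K_{\gamma_kx}\to K_x$. In particular, $\sigma_1$ is Shilov-minimal.*

*Proof.* Consider the sets $\{y:K_y\in O\}\times O'\subset X\times G_1$ of positive measure, where $O$ and $O'$ run through countable bases of open sets. By ergodicity and Fubini's theorem, for almost every $x$ there is $g_0$ such that the orbit of $(x,g_0)$ meets all of them. Also, for almost every $x$, the point $K_x$ lies in the support of the law of $y\mapsto K_y$. For such $x$ we can arrange $K_{\gamma_kx}\to K_x$ and $\sigma_1(\gamma_k,x)g_0\to gg_0$.

If $(K_x)$ is an invariant family for $\sigma_1$, this gives $gK_x=K_x$ for all $g\in G_1$. Hence $K_x=S_{G_1}$. ∎

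Write $S_i=S_{G_i}$, $S=\prod S_i=S_1\times S'$ and $G=G_1\times G'$.

**Proposition 3.4.** *Assume (3). For almost every $x$ there is a nonempty compact set $\Lambda\subset S$ with the following properties, where $a_i=a_i(x)$.*

- **(Λ1)** *$\sum_i a_i\beta_i(\xi_i,\eta_i,\zeta_i)=0$ for all pairwise transverse $\xi,\eta,\zeta\in\Lambda$.*
- **(Λ2)** *Every nonempty relatively open subset of $\Lambda$ is Zariski dense in $S$.*

*If $\sigma_1$ is Shilov-minimal, then moreover:*

- **(Λ3)** *The projection $p:\Lambda\to S_1$ is onto, and the image of every nonempty relatively open subset has nonempty interior.*

*If $\sigma_1$ has dense range, then moreover:*

- **(Λ4)** *For every $g\in G_1$ there are $(g_k,h_k)\in G_1\times G'$ with $g_k\to g$ and $(g_k,h_k)\Lambda\to\Lambda$.*

*Proof.* Let $\Lambda^1_x$ be the support of the image of $\nu$ under $b\mapsto(\phi_i(b,x))_i$. Since $\nu$ is quasi-invariant, this is an invariant family for $\sigma$. By Fubini's theorem and the continuity of the $\beta_i$ on pairwise transverse triples, almost every $\Lambda^1_x$ satisfies (Λ1). So do its subsets.

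We pass to a minimal subfamily. For a dense sequence $(s_j)$ in $S$ put $f(K)=\sum_j2^{-j}\operatorname{dist}(s_j,K)$. This function is bounded and continuous, and it increases strictly when $K$ shrinks. Inductively choose an invariant subfamily $\Lambda^{m+1}\subset\Lambda^m$ such that $\int f(\Lambda^{m+1}_x)\,d\mu$ is within $1/m$ of the supremum over all invariant subfamilies of $\Lambda^m$. Then $\Lambda_x=\bigcap_m\Lambda_x^m$ is an invariant family. Any invariant subfamily of it has the same integral of $f$, so it agrees with $\Lambda_x$ almost everywhere.

Let $\mathcal I$ be a $G$-invariant Borel collection of compact subsets of $S$, closed under finite unions and compact subsets. For compact $K$, let $D(K)$ be the set of points of $K$ having no compact neighbourhood in $K$ that belongs to $\mathcal I$. The map $D$ is equivariant. For a countable base $(O_j)$ of $S$,
$$D(K)=K\setminus\bigcup\{O_j:K\cap\overline{O_j}\in\mathcal I\},$$
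so $D$ is a Borel map on compact sets. By compactness, $D(K)\ne\emptyset$ if $K\notin\mathcal I$.

Consequently, if $\Lambda_x\notin\mathcal I$ almost everywhere, minimality gives $D(\Lambda_x)=\Lambda_x$ almost everywhere. We apply this twice.

First let $\mathcal I$ be the $F_\sigma$ collection of thin compact sets. By Lemmas 3.1 and 3.2, for almost every $x$ and each $k$, the homogeneous polynomials of degree $k$ on $W$ that vanish on $\ell(\Lambda_x)$ form a $G$-invariant space. They therefore vanish on $\ell(S)$. So $\Lambda_x\notin\mathcal I$, and (Λ2) follows.

Next let $\mathcal I$ be the $G_\delta$ collection of compact sets whose projection to $S_1$ is nowhere dense. If $\sigma_1$ is Shilov-minimal, then $\Lambda_x$ projects onto $S_1$. So $\Lambda_x\notin\mathcal I$, and (Λ3) follows.

Finally, (Λ4) is Lemma 3.3 applied to $x\mapsto\Lambda_x$. ∎

## 4. Factors not of tube type

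**Lemma 4.1.** *Consider a chart $V\times Z$ with $Z\neq0$, and let $v=(t_0,w_0)\ne0$. The function*
$$R_v(\xi)=\frac{d}{ds}\Big|_{s=0}\theta(sv,\xi),$$
*defined for $\xi$ transverse to the origin, is rational and nonconstant.*

*Proof.* Write $\xi=(t,w)$ and $m=\Phi(w,w)+it$. The derivative of $\log\det$ at $m$ is $h\mapsto\operatorname{tr}(m^{-1}h)$. Therefore
$$R_v(\xi)=-\operatorname{Re}\operatorname{tr}(m^{-1}t_0)-2\operatorname{Im}\operatorname{tr}\big(m^{-1}\Phi(w_0,w)\big),$$
which is rational. Under the dilations $(t,w)\mapsto(\lambda^2t,\lambda w)$, the two terms are homogeneous of degrees $-2$ and $-1$. So if $R_v$ is constant, both terms vanish identically.

Evaluate them at $(e,\varepsilon w)$, where $m^{-1}=-ie+\varepsilon^2\Phi(w,w)+O(\varepsilon^4)$. The leading coefficients give
$$\operatorname{tr}(\Phi(w,w)t_0)=0,\qquad \operatorname{Re}\operatorname{tr}\Phi(w_0,w)=0$$
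for all $w\in Z$. The first identity gives $t_0=0$, because the $\Phi(w,w)$ span $V$. The second, with $w=w_0$, gives $w_0=0$. This contradicts $v\ne0$. ∎

**Proposition 4.2.** *If $\Lambda$ satisfies (Λ1) and (Λ2), then $a_i=0$ whenever $G_i$ is not of tube type.*

*Proof.* Let $I$ be the set of indices with $a_i\ne0$ and $G_i$ not of tube type, and suppose $I\neq\emptyset$. Fix $\eta\in\Lambda$ and charts in which every $\eta_i$ is the origin.

By (Λ2) there are $\eta^k\to\eta$ in $\Lambda$ with $\eta^k_I=(\eta^k_i)_{i\in I}\ne0$. After passing to a subsequence,
$$\eta_I^k/\|\eta^k_I\|\longrightarrow (v_i)_{i\in I}\ne0.$$

Fix $\zeta\in\Lambda$ in the product chart and transverse to $\eta$. Let $\xi\in\Lambda$ be in the product chart and transverse to both $\eta$ and $\zeta$. Such points $\xi$ form a Zariski dense set.

Subtract (Λ1) for $(\eta,\xi,\zeta)$ from (Λ1) for $(\eta^k,\xi,\zeta)$. For large $k$ the terms of tube type cancel exactly, since they are locally constant. Divide by $\|\eta_I^k\|$ and let $k\to\infty$. By (2),
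$$\sum_{i\in I}a_ic_{G_i}\big(R_{v_i}(\xi_i)-R_{v_i}(\zeta_i)\big)=0,$$
where $R_0=0$. This identity is rational in $\xi$, so it holds identically. The variables $\xi_i$ are independent, so each $R_{v_i}$ is constant. Some $v_i$ is nonzero, which contradicts Lemma 4.1. ∎

## 5. An algebraicity theorem

In this section $V$ is a real vector space of finite dimension $d\ge2$, and $W$ is any finite-dimensional Euclidean space. Let $C\subset V$ be one of the following:

- a *cone*, meaning a nonempty smooth hypersurface, invariant under positive dilations, no nonempty open subset of which lies in an affine hyperplane;
- the *parabola* $\{(t,t^2):t\in\mathbb R\}$ in $V=\mathbb R^2$.

We will use the polynomial automorphism $\Psi(x,y)=(x,y+x^2)$ of $\mathbb R^2$. For the parabola $C$,
$$\Psi\big(\{y=ax+b\}\big)=(-a/2,\ b-a^2/4)+C.\tag{4}$$

A *field* $(U,\Omega,E)$ consists of a nonempty open set $U\subset V$, a comeagre subset $\Omega\subset U$, and a continuous map $E$ from $\Omega$ to a Grassmannian of $W$. Given a field, put
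$$A(v)=\sum_{u\in\Omega\cap(v+C)}E(u).$$

**Theorem 5.1.** *Let $(U,\Omega,E)$ be a field. Suppose that $A(v)\ne W$ for all $v$ in a comeagre subset $\Omega'$ of a nonempty open set $U'\subset U-C$. Then there are a nonzero polynomial map $\alpha:V\to W$ and a nonempty open set $U''\subset U$ such that $\alpha(u)\perp E(u)$ for all $u\in\Omega\cap U''$.*

The proof first gains regularity, in the spirit of the regularity theory of functional equations [J]. It then proves rationality along families of lines, in the spirit of Webster's algebraicity theorem [W].

We identify subspaces with their orthogonal projections. A point $u\in U$ is *singular* for $E$ if $E(u')$ has no limit as $u'\to u$ in $\Omega$. Points of $\Omega$ are not singular. The field has *order* $s\ge0$ if it extends to a continuous map on $U$ of Sobolev class $H^s_{\rm loc}$. A field without singular points has order $0$.

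We use two facts from analysis.

- A smooth compactly supported measure on a part of a hypersurface where the second fundamental form is nonzero has Fourier transform $O(|\cdot|^{-1/2})$ [St, Chapter VIII, §3.2]. Convolution with it therefore maps $H^s_{\rm loc}$ to $H^{s+1/2}_{\rm loc}$.
- Continuous $H^s_{\rm loc}$ functions form an algebra, which contains the reciprocals of its nowhere vanishing elements [BCD, §2.8].

**Lemma 5.2.** *Let $(U,\Omega,E)$ be any field, and let $\Omega'$ be comeagre in a nonempty open set $U'\subset U-C$. There is a field $(U^\sharp,\Omega^\sharp,E^\sharp)$ with $U^\sharp\subset U'$, $\Omega^\sharp\subset\Omega'$ and $E^\sharp(v)=A(v)^\perp$, which has the following properties.*

1. *There are finitely many nonempty open sets $C_k\subset C$ with $U^\sharp+C_k\subset U$ such that, if $v\in U^\sharp$ is singular for $E^\sharp$, then for some $k$ all points of $v+C_k$ are singular for $E$.*
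2. *If $E$ has order $s$, then $E^\sharp$ has order $s+\frac12$.*

*The same holds with $-C$ in place of $C$.*

*Proof.* The set of $(v,c)\in V\times C$ with $v+c\in U\setminus\Omega$ is meagre. By the Kuratowski–Ulam theorem [K, 8.41], we may remove a meagre set from $\Omega'$ and assume that
$$\Omega\cap(v+C)\text{ is dense in }U\cap(v+C)\quad\text{for all }v\in\Omega'.\tag{5}$$

Choose $v_0\in\Omega'$ with $m=\dim A(v_0)$ maximal. Choose a basis $w_1,\dots,w_m$ of $A(v_0)$ with $w_k\in E(v_0+c_k)$, where $c_k\in C$ and $v_0+c_k\in\Omega$. Let $g_k(u)$ be the orthogonal projection of $w_k$ to $E(u)$.

Take closed balls $\mathcal B_k$ centred at $w_k$, so small that every tuple in $\prod\mathcal B_k$ is linearly independent. By continuity there are open neighbourhoods $U^\sharp\subset U'$ of $v_0$ and $C_k\subset C$ of $c_k$ such that
$$U^\sharp+C_k\subset U,\qquad g_k\big(\Omega\cap(U^\sharp+C_k)\big)\subset\mathcal B_k.$$
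Put $\Omega^\sharp=\Omega'\cap U^\sharp$. By the maximality of $m$,
$$\text{for }v\in\Omega^\sharp,\text{ any vectors }y_k\in A(v)\cap\mathcal B_k\ (1\le k\le m)\text{ form a basis of }A(v).\tag{6}$$

Let $v\in U^\sharp$, and suppose that for each $k$ there is $c_k'\in C_k$ with $v+c'_k$ not singular for $E$. Let $v_j\to v$ in $\Omega^\sharp$. By (5), choose $c_{k,j}\to c_k'$ in $C_k$ with $v_j+c_{k,j}\in\Omega$. The vectors $g_k(v_j+c_{k,j})$ form a basis of $A(v_j)$, and they converge to vectors in $\mathcal B_k$ that do not depend on the sequence $(v_j)$. So $A|_{\Omega^\sharp}$ has a limit at $v$.

By (5), this applies to every $v\in\Omega^\sharp$. Thus $E^\sharp$ is a field, and property 1 holds.

Now suppose that $E$ has order $s$, and extend $g_k$ continuously to $U$. Since $C_k$ is not flat, it carries a smooth compactly supported probability measure $\mu_k$ on whose support the second fundamental form is nonzero. The functions
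$$f_k(v)=\int g_k(v+c)\,d\mu_k(c),\qquad v\in U^\sharp,$$
are continuous and of class $H^{s+1/2}_{\rm loc}$. They take values in $\mathcal B_k$ by convexity. By (5), $f_k(v)\in A(v)$ for $v\in\Omega^\sharp$.

By (6), the $f_k$ form a frame of an extension of $A|_{\Omega^\sharp}$ to $U^\sharp$. The orthogonal projection onto their span is polynomial in the $f_k$ and the reciprocal of their Gram determinant. This proves property 2. ∎

The next lemma is a form of the classical theorem on separately rational functions [BoM].

**Lemma 5.3.** *Let $f$ be continuous on a box in $\mathbb R^d$. Suppose that on every coordinate segment, $f$ is a quotient of polynomials of degree at most $r$. Then $Qf=P$ on the box, for some polynomials $P$ and $Q\ne0$.*

*Proof.* We use induction on $d$, the case $d=1$ being the hypothesis. Write points as $(y,t)$ and fix distinct $t_0,\dots,t_{2r}$. The functions $f(\cdot,t_j)$ are rational by induction.

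We seek $P,Q$ of degree at most $r$ in $t$ such that $P(y,t_j)=f(y,t_j)Q(y,t_j)$ for all $j$. These are $2r+1$ linear equations in $2r+2$ unknowns over $\mathbb R(y)$. So there is a nonzero solution that is polynomial in $y$. By continuity, the equations hold for every $y$.

For fixed $y$ write $f(y,\cdot)=P_y/Q_y$. The polynomial $P(y,\cdot)Q_y-Q(y,\cdot)P_y$ has degree at most $2r$ and vanishes at all $t_j$, so it is zero. Hence $P=Qf$. Finally $Q\ne0$, because $(P,Q)\neq0$. ∎

*Proof of Theorem 5.1.*

**Step 1: iteration.** Let $(U_0,\Omega_0,E_0)=(U,\Omega,E)$, and let $(U_1,\Omega_1,E_1)$ be given by Lemma 5.2. By hypothesis $E_1\ne0$.

For $j\ge1$, obtain $(U_{j+1},\Omega_{j+1},E_{j+1})$ by applying the lemma to $E_j$ and the hypersurface $(-1)^jC$. As the open set use
$$U_{j-1}\cap\big(U_j-(-1)^jC\big),$$
and as the comeagre subset use its intersection with $\Omega_{j-1}$. This open set is nonempty because $U_j\subset U_{j-1}+(-1)^jC$.

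Orthogonality is symmetric, so $E_{j+1}\supset E_{j-1}$ on $\Omega_{j+1}$. Hence $E_j\supset E$ for even $j$, and $E_j\ne0$ for odd $j$.

**Step 2: $E_2$ has no singular points.** Suppose that $u\in U_2$ is singular. Apply property 1 of Lemma 5.2 twice. We get a nonempty open set $C'\subset C$ such that, for every $c'\in C'$, the section at $c'$ of
$$\mathcal N=\{(c',c)\in C\times C:u-c'+c\in U\setminus\Omega\}$$
has nonempty interior in $C$.

On the other hand, $(c',c)\mapsto c-c'$ is a submersion wherever $T_cC\ne T_{c'}C$. This condition defines a dense open set, because $C$ has no flat open piece. So $\mathcal N$ is meagre. This contradicts the Kuratowski–Ulam theorem.

**Step 3: a differentiable annihilator.** By Step 2, $E_2$ has order $0$, so $E_j$ has order $(j-2)/2$ for $j\geq2$. Let $N=\dim W$. By the Sobolev embedding theorem, for some large odd $j$ the field $E_j$ extends to a $C^N$ map on $U_j$.

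Choose nonempty open sets $U_*\subset U_{j-1}$ and $C_*\subset C$ such that $U_*-C_*\subset U_j$ and $E_j$ has a nowhere vanishing $C^N$ section $g$ on $U_*-C_*$. Then
$$g(u-c)\perp E(u)\qquad\text{for all }u\in\Omega\cap U_*,\ c\in C_*.\tag{7}$$
Indeed, this holds on the dense set of pairs with $u\in\Omega_{j-1}$ and $u-c\in\Omega_j$, and it extends by continuity.

For $0\le k\le N$, let $J_k(u,c)\subset W$ be the span of the derivatives of order at most $k$, at $c$, of the map $C_*\ni c'\mapsto g(u-c')$. This span does not depend on the choice of coordinates on $C$. Its dimension is lower semicontinuous. After shrinking $U_*$ and $C_*$, we may assume that all these dimensions are constant and that $C_*$ is connected.

Since $1=\dim J_0\le\dots\le\dim J_N\le N$, we have $J_k=J_{k+1}$ for some $k<N$. Fix this $k$. Then $J_k(u,\cdot)$ is a $C^1$ subbundle of $C_*\times W$ that is preserved by differentiation, so it is constant. Call it $J(u)$.

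The map $J$ is continuous, and $J(u)\ne0$. By (7), $J(u)\perp E(u)$ for $u\in\Omega\cap U_*$. It remains to find a nonzero polynomial section of $J$ on some open set.

**Step 4: $J$ is rational along lines.** Suppose first that $C$ is a cone. Choose a basis $c_1,\dots,c_d$ of $V$ inside $C_*$. Let $\chi$ be a local parametrization of $C$ with $\chi(0)=c_i$. For $t$ near $1$, the map $t\chi$ parametrizes $C$ near $tc_i$. So for $u\in U_*$ and $v=u-c_i$,
$$J(v+tc_i)=\operatorname{span}\Big\{\partial_z^I\big|_{z=0}\,g\big(v+t(c_i-\chi(z))\big):|I|\le k\Big\}.$$
By the chain rule, these vectors involve only the derivatives of $g$ at the fixed point $v$, and they are polynomials in $t$ of degree at most $k$.

Thus there is a small box, with edges parallel to the $c_i$, such that on each coordinate segment $J$ is spanned by polynomial vectors of degree at most $k$.

Suppose next that $C$ is the parabola, and write $c(t)=(t,t^2)$. If $c(t)\in C_*$ and $v+c(t)\in U_*$, then
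$$J(v+c(t))=\operatorname{span}\Big\{\partial_z^l\big|_{z=0}\,g\big(v-(z,\,2tz+z^2)\big):l\le k\Big\}.$$
These vectors are again polynomials in $t$ of degree at most $k$. Fix $(x_0,y_0)\in\Psi^{-1}(U_*)$, and choose two slopes $a$ with $c(x_0+a/2)\in C_*$. By (4), with $t=x+a/2$, the same conclusion holds for $J\circ\Psi$ on a small box whose edges have these slopes. Since $\Psi^{-1}$ is polynomial, we may replace $J$ by $J\circ\Psi$ in this case.

**Step 5: conclusion.** Shrink the box around a point $u_0$, so that $J(u)$ is the graph of a linear map $T(u):J(u_0)\to J(u_0)^\perp$ depending continuously on $u$. By Cramer's rule, on each coordinate segment the entries of $T$ are quotients of polynomials of degree at most $kN$.

By Lemma 5.3, $QT$ is polynomial for some nonzero polynomial $Q$. For any nonzero $w\in J(u_0)$, the map $\alpha(u)=Q(u)(w+T(u)w)$ is a nonzero polynomial section of $J$. ∎

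## 6. Factors of tube type

**Proposition 6.1.** *Let $G_1$ be of tube type, and let $\Lambda$ satisfy (Λ1), (Λ2) and (Λ3). If $G_1$ has rank one, assume also (Λ4). Then $a_1=0$.*

*Proof.* Suppose $a_1\ne0$. Write points of $S$ as $\xi=(\xi_1,\xi')$. Let $\ell:S'\to\mathbb P(W')$ and $\langle\cdot,\cdot\rangle$ be as in (1), for the group $G'$. If $n=1$, then $S'$ is a point, regarded as transverse to itself, and $W'=\mathbb R$. The symbol $\perp$ refers to an auxiliary Euclidean structure on $W'$.

The map $u\mapsto p^{-1}(u)$, from $S_1$ to the nonempty compact subsets of $\Lambda$, is upper semicontinuous. By Fort's theorem [F], it is continuous at every point of a comeagre set $\Omega\subset S_1$. By (Λ3), $p^{-1}(\Omega)$ is dense in $\Lambda$. With (Λ2) this gives:
$$p^{-1}(\Omega\cap O)\text{ is Zariski dense in }S\text{ for every nonempty open }O\subset S_1.\tag{8}$$

**Claim.** *Let $\xi\in\Lambda$ and $\eta\in p^{-1}(\Omega)$. If $\xi_1$ and $\eta_1$ are not transverse, then $\langle\ell(\xi'),\ell(\eta')\rangle=0$.*

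Suppose instead that $\xi'$ and $\eta'$ are transverse. Choose $\zeta\in\Lambda$ transverse to $\xi$ and $\eta$, and a chart of $S_1$ containing $\xi_1,\eta_1,\zeta_1$. Since $\eta_1\in\Omega$, there are points $\eta^{\pm\varepsilon}\in\Lambda$ over $\eta_1\pm\varepsilon e$ that tend to $\eta$ as $\varepsilon\to0$. For small $\varepsilon>0$, both triples $(\zeta,\xi,\eta^{\pm\varepsilon})$ are pairwise transverse.

Subtract the two instances of (Λ1). For $i\ge2$, the difference of the values of $\beta_i$ tends to $0$ by continuity. By (2), the difference of the values of $\beta_1$ has absolute value $\pi|c_{G_1}|q$, where $q\ge1$ is the number of zero eigenvalues of $\xi_1-\eta_1$. This contradicts $a_1\ne0$ and proves the Claim.

Now fix a chart $V\subset S_1$, and put
$$E(u)=\sum_{\xi\in p^{-1}(u)}\ell(\xi')\subset W'.$$
If $u_j\to u\in\Omega$, every vector of $E(u)$ is a limit of vectors of $E(u_j)$. Choose a point at which $\dim E$ attains its maximum on $\Omega\cap V$. For a small neighbourhood $U\subset V$ of that point, $E$ has constant dimension on $\Omega\cap U$, and is therefore continuous there.

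**Rank at least two.** Let
$$C=\{c\in V:\det c=0,\ d_c\det\neq0\}.$$
This is a smooth hypersurface, invariant under positive dilations. It is nonempty, since it contains the elements with exactly one zero eigenvalue. No open piece of it lies in an affine hyperplane, since $\det$ is irreducible of degree at least two. So $C$ is a cone in the sense of §5.

Let $v\in\Omega\cap(U-C)$, and choose $\eta\in p^{-1}(v)$. By the Claim, the nonzero functional $\langle\cdot,\ell(\eta')\rangle$, defined up to scale, vanishes on $E(u)$ for all $u\in v+C$. So Theorem 5.1 applies. It gives a nonzero polynomial $\alpha:V\to W'$ and a nonempty open set $U''$ such that
$$\alpha(\xi_1)\perp\ell(\xi')\qquad\text{for all }\xi\in p^{-1}(\Omega\cap U'').$$
By (8), this algebraic condition holds on all of $V\times S'$. The lines $\ell(\xi')$ span $W'$, so $\alpha=0$. This is a contradiction.

**Rank one.** Now $V=\mathbb R$, and $G_1$ contains every map $g(x)=ax+b$ with $a>0$. For such a $g$, take $(g_k,h_k)$ as in (Λ4). After passing to a subsequence, $h_k/\|h_k\|$ converges in $\operatorname{End}(W')$ to some $T\ne0$.

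If $\xi'\in S'$ and $T\ell(\xi')\ne0$, then $h_k\xi'$ converges to a point $\xi''\in S'$ with $\ell(\xi'')=T\ell(\xi')$. Such points $\xi'$ exist. So by (1), the functional $w\otimes w'\mapsto\langle Tw,w'\rangle$ on $W'\otimes W'$ is nonzero.

If in addition $(x,\xi')\in\Lambda$, then $(g(x),\xi'')\in\Lambda$ by (Λ4). A point of $S_1$ is not transverse to itself, so the Claim gives
$$\langle T E(x),E(y)\rangle=0\qquad\text{whenever }x,y\in\Omega\cap U\text{ and }y=ax+b.$$

Consider the field $\Psi(x,y)\mapsto E(x)\otimes E(y)$ on $\Psi(U\times U)$, defined for $x,y\in\Omega\cap U$. Let $C$ be the parabola. By (4), the values of this field along $v+C$ fail to span $W'\otimes W'$ whenever the first coordinate of $v$ is negative. These $v$ include a nonempty open subset of $\Psi(U\times U)-C$.

Theorem 5.1 gives a nonzero polynomial $\alpha:\mathbb R^2\to W'\otimes W'$ and nonempty open intervals $O,O'$ such that
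$$\alpha(\Psi(\xi_1,\eta_1))\perp\ell(\xi')\otimes\ell(\eta')$$
for all $\xi\in p^{-1}(\Omega\cap O)$ and $\eta\in p^{-1}(\Omega\cap O')$. Apply (8) in each variable. The identity then holds for all $\xi,\eta\in\mathbb R\times S'$, so $\alpha=0$. This is again a contradiction. ∎

**Proof of Theorem A.** By §2.3 we may assume (3). Renumber so that the admissible cocycle under consideration is $\sigma_1$. For almost every $x$, take $\Lambda$ as in Proposition 3.4.

In case (a), Proposition 4.2 gives $a_1(x)=0$. In case (b), $\Lambda$ satisfies (Λ3). In case (c), it satisfies (Λ3) and (Λ4), by Lemma 3.3. In both cases Proposition 6.1 gives $a_1(x)=0$. ∎

## 7. Proofs of the corollaries

A *finite extension* of $X$ is an ergodic probability measure preserving Γ-space $Y$ with a finite-to-one factor map $Y\to X$. Its fibres have constant cardinality. We write $\sigma_Y$ for the lift of $\sigma$. The inclusion $L^\infty(X)\subset L^\infty(Y)$ sends $\kappa(\sigma)$ to $\kappa(\sigma_Y)$.

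**Lemma 7.1.** *Zariski density, Shilov-minimality and dense range each pass from $\sigma$ to $\sigma_Y$.*

*Proof.* Suppose that $\sigma$ is Zariski dense and $\sigma_Y$ is not. By Chevalley's theorem, some algebraic representation of $G$ contains a $\sigma_Y$-equivariant family of lines, none of which is $G$-invariant. Multiply the lines over each fibre of $Y\to X$. This gives a $\sigma$-equivariant family of lines in a symmetric power, which is $G$-invariant by Lemma 3.1. By unique factorization, the connected group $G$ fixes each factor. This is a contradiction.

Suppose that $(K_y)$ is a proper invariant family for $\sigma_Y$. By ergodicity $K_y\neq S_G$ almost everywhere. Since $S_G$ is connected, the boundaries $\partial K_y$ are nonempty and nowhere dense. Their unions over the fibres form a proper invariant family for $\sigma$.

Finally, if $X\times G$ is ergodic, then $Y\times G$ has finitely many ergodic components. Right translations by $G$ permute them. They fix each one, because $G$ has no proper subgroup of finite index. So each component has the form $Y_0\times G$, and $Y_0=Y$ by ergodicity. ∎

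**Lemma 7.2.** *Let $\tau$ be a cocycle into a Hermitian group $H$ that is not Zariski dense. On some finite extension $Y$, the class $\kappa(\tau_Y)$ is a real linear combination, possibly empty, of classes of Zariski dense cocycles into Hermitian groups of dimension less than $\dim H$.*

*Proof.* We use induction on $\dim H$. We may assume that $\tau$ takes values in a proper algebraic subgroup $L$. On an ergodic component of the skew product $X\times L/L^\circ$, the lift of $\tau$ is cohomologous to a cocycle $\tau'$ into $L^\circ$.

The quotient of $L^\circ$ by its amenable radical is a product of centre-free noncompact simple groups. By [BM], $H^2_{cb}(L^\circ;\mathbb R)$ is spanned by the classes $\pi_j^*\kappa_{H_j}$, where the $\pi_j:L^\circ\to H_j$ are the projections to the Hermitian factors. So $\kappa(\tau')$ is a linear combination of the classes $\kappa(\pi_j\circ\tau')$, and $\dim H_j<\dim H$.

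Apply the induction hypothesis successively to those $\pi_j\circ\tau'$ that are not Zariski dense. By Lemma 7.1, the Zariski dense cocycles already obtained remain Zariski dense on each further extension. ∎

**Proof of Corollary B.** Suppose that $\tau$ is not Zariski dense, so that $\dim H\le\dim G$. By Lemma 7.2, on a finite extension $Y$ we have
$$\lambda\kappa(\sigma_Y)=\sum_j t_j\kappa(\tau_j),$$
where the $\tau_j$ are Zariski dense and their targets have dimension less than $\dim G$. After merging terms, the $\tau_j$ are pairwise inequivalent. None of them is equivalent to $\sigma_Y$, which is admissible by Lemma 7.1. Theorem A gives $\lambda=0$, a contradiction.

So $\tau$ is Zariski dense, and by Theorem A it is equivalent to $\sigma$. Theorem A also gives $\kappa(\sigma)\ne0$. Hence $\lambda=1$ if the isomorphism of domains is holomorphic, and $\lambda=-1$ if it is antiholomorphic. The last assertion follows, since biholomorphisms preserve $\kappa_G$. ∎

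**Proof of Corollary C.** Choose a countable subgroup $\Gamma<\Delta$ whose image in $\prod G_i$ is dense in the image of $\Delta$. The restrictions $\rho_i|_\Gamma$ are still Zariski dense and pairwise inequivalent, and they satisfy the same relation. By Theorem A, none of them is admissible. So every $G_i$ is of tube type, and no $\rho_i(\Delta)$ is dense.

The Lie algebra of $\overline{\rho_i(\Delta)}$ is an ideal by Zariski density. It is proper, hence zero, so $\rho_i(\Delta)$ is discrete. In rank at least two, the action on $S_{G_i}$ is not minimal. The boundary of a proper nonempty closed invariant set is then the required set. ∎
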